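# Smooth Tropicalizations in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subvariety of a toric variety over a valued field has smooth tropicalization if that tropicalization is locally the Bergman fan of a matroid. We prove that a smooth projective variety over a discretely valued field admits such an embedding exactly when, after base change, it has a semistable model whose open strata are complements of essential hyperplane arrangements. The dimension and the residue characteristic are arbitrary. In particular, the quotients of Drinfeld's symmetric spaces by torsion-free cocompact lattices have smooth tropicalizations in projective space.

## 1. Introduction

Let $K$ be a complete discretely valued field, such as $\mathbb C((t))$ or the completed maximal unramified extension of $\mathbb Q_p$. We write $R$ for its valuation ring and $\pi$ for a uniformizer. The residue field $k$ is algebraically closed, of any characteristic. We replace $K$ by finite extensions freely, and all existence statements are to be read in this sense.

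Let $X$ be a smooth, projective, geometrically connected variety of dimension $n\ge1$ over $K$. Consider a closed embedding of $X$ in a smooth toric variety $Y$ with fan $\Sigma$, such that $X$ meets the dense torus in a nonempty set $U$. This is a *smooth tropicalization* of $X$ if two conditions hold.

- **(S1)** The star of $\operatorname{Trop}(U)$ at each point is, in a suitable lattice basis, the Bergman fan of a matroid, with all multiplicities one.
- **(S2)** $\operatorname{Trop}(U)$ is the support of a rational polyhedral complex whose recession cones belong to $\Sigma$.

The closure of $\operatorname{Trop}(U)$ in the tropical toric variety is then a compact tropical manifold. Such manifolds are the setting of tropical Hodge theory [IKMZ, AP]. It is therefore a basic problem to decide which varieties give rise to them.

For curves the answer is known. Chan and Sturmfels [CS] put elliptic curves with $\operatorname{val}(j)<0$ in honeycomb form. Jell [J] proved, over any complete algebraically closed nonarchimedean field, that a curve of positive genus has a smooth tropicalization if and only if it is a Mumford curve.

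In higher dimension the general existence theorems concern weaker properties. Gubler, Rabinoff and Werner [GRW], following [BPR], represent a skeleton faithfully inside some tropicalization, and Kawaguchi and Yamaki [KY] do so effectively for abelian varieties. In characteristic zero, Luxton and Qu [LQ] obtain smooth initial degenerations by removing generic ample divisors. None of these constructions gives (S1), which forces all the removed divisors, and all their intersections, to degenerate into linear pieces.

We call a variety over $k$ *linear* if it is the complement in a projective space of finitely many hyperplanes with no common point. Tori are linear, and so are products of linear varieties. A *semistable model* of $X$ is a regular, proper, flat $R$-scheme $\mathcal X$ with generic fiber $X$, together with a horizontal divisor $H$, possibly empty, such that $\mathcal X_k+H$ is reduced with simple normal crossings. It is a *linear model* if every open stratum of $\mathcal X_k+H$ contained in $\mathcal X_k$ is linear. Our main result, Theorem 12, states that

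> $X$ has a smooth tropicalization if and only if it has a linear model.

Necessity follows from work of Katz with Payne, Helm and Stapledon [KP, HK, KS]. The new part is sufficiency. Its hypothesis involves only the isomorphism types of the strata, and the model need not be projective.

The paper is organized as follows. In Section 2 we show that the skeleton of a linear model has charts in Bergman fans, and we construct sections on the special fiber that are concentrated at a given stratum.

Section 3 builds one ample tropical polynomial that meets the singular strata of the skeleton with multiplicity one. The idea is to work first modulo the log canonical bundle, where the problem reduces to the Knudsen–Mumford–Waterman theorem. What is left over consists of dilated matroid polytopes. We treat these by a slicing argument related to that of Backman and Liu [BL].

In Section 4 we derive from this one polynomial enough further sections to embed $X$. Corollary 13 applies the result to $p$-adically uniformized varieties.

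## 2. Linear Models

We first collect standard facts about a linear variety $V$, the complement of distinct hyperplanes $y_0=0,\dots,y_m=0$; see [AK, FS, LQ, MS, T]. The ratios $y_i/y_j$ generate the units of $V$ modulo constants. They embed $V$ in a torus with cocharacter lattice $N=\mathbb Z^{m+1}/\mathbb Z(1,\dots,1)$, and the tropicalization is the Bergman fan $F\subset N_{\mathbb R}$. Let $P$ be the negative of the matroid base polytope, translated to have a vertex at the origin, and put
$$\kappa(\xi)=-\min_{u\in P}\langle u,\xi\rangle .$$

**(L1)** The fan $F$ is a union of normal cones of $P$, its *coarse cones*. Let $\xi$ lie in the relative interior of the coarse cone $C$. The initial degeneration $\operatorname{in}_\xi V$ is linear, and its units are restrictions of characters, up to constants. Its Bergman fan is the star of $F$ at $\xi$, whose lineality space is the span of $C$. Accordingly, $\operatorname{in}_\xi V$ is the product of the torus given by that span and a linear variety with no torus factor. The coarse cones depend only on $V$, and every fan with support $F$ refines them. The coarse cones of a star are their tangent cones.

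**(L2)** The closure of $V$ in the toric variety of a unimodular fan with support $F$ is smooth and proper. Its boundary $\sum D_w$, indexed by the ray generators $w$, has simple normal crossings and linear open strata. Its log canonical bundle is generated by wedge products of the forms $d\log(y_i/y_j)$, and is isomorphic to $\mathcal O(\sum\kappa(w)D_w)$.

**Lemma 1.** *Let $S$ be smooth and proper over $k$, and let $D$ be a simple normal crossing divisor with $S\setminus D$ linear. If $K_S+D$ is nef, then $S$ is one of the compactifications in (L2). If all open strata of $(S,D)$ are linear, then $K_S+D$ is nef.*

*Proof.* The divisor $K_S+D$ restricts to the log canonical bundle of each closed stratum. If the open stratum is linear, this bundle is generated there by global logarithmic forms. The generic point of any curve lies in some open stratum, so the last assertion follows.

Let $(W,D_W)$ be a compactification of $S\setminus D$ as in (L2). Choose a normal variety with proper birational maps $p$ to $S$ and $q$ to $W$ that are isomorphisms over $S\setminus D$. Put
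$$E=p^*(K_S+D)-q^*(K_W+D_W).$$
The forms generating $K_W+D_W$ have at most logarithmic poles on $S$, so $E\ge0$. As $(S,D)$ is log canonical, $E$ has coefficient at most zero along each component of $D_W$. Thus $E$ is effective, $q$-exceptional and $q$-nef. The negativity lemma [KM, Lemma 3.39], valid in any characteristic, gives $E=0$.

Hence the two pairs have the same divisorial valuations of log discrepancy zero. For a simple normal crossing pair, these are the monomial valuations given by the primitive lattice points of its cone complex. For $W$, tropicalization matches them with the primitive lattice points of $F$. So the map from the cone complex of $(S,D)$ to $F$, which is linear on each cone, is bijective on lattice points. It therefore identifies that complex with a unimodular fan on $F$. The resulting birational morphism from $S$ to the smooth variety in (L2) contracts no divisor, so it is an isomorphism. ∎

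Now let $(\mathcal X,H)$ be a linear model. We index the components $D_w$ of $\mathcal X_k+H$ by a set $I$ of *vertices*, each vertical or horizontal, and write $z_w$ for the canonical section of $\mathcal O(D_w)$. A stratum $D_\sigma$ of $\mathcal X_k$, cut out by $\sigma\subset I$, gives a polyhedron
$$\Big\{x\in\mathbb R_{\ge0}^{\sigma}\;:\;\sum_{w\text{ vertical}}x_w=1\Big\}.$$
These *faces* glue to the *skeleton* $B$ of [GRW]. The valuations of the $z_w$ define a map $\operatorname{ret}:(X\setminus H)(\overline K)\to B$.

Let $x$ be a rational point in the relative interior of $\sigma$. Adjoining the elements $(z_w/\pi^{x_w})^{\pm1}$ exhibits $\operatorname{ret}^{-1}(x)$ as the generic fiber of a smooth affine formal scheme, with special fiber
$$V_x\cong D_\sigma^\circ\times\mathbb G_m^{\dim\sigma}.\tag{1}$$
Here $D_\sigma^\circ$ is the open stratum. For a vertical vertex $v$, Lemma 1 shows that the faces at $v$ span a unimodular fan on the Bergman fan $F_v$ of $D_v^\circ$. If $v\in\sigma$, then $V_x$ is the initial degeneration of $D_v^\circ$ at $x$.

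We shall use the *Knudsen–Mumford–Waterman theorem* [KKMS, Theorem III.4.1]. It says that a finite complex of rational polytopes with integral structure has a dilate with a projective unimodular triangulation. Projective means that the simplices are the domains of linearity of a continuous rational function that is convex on each polytope. The following consequence is essentially [HK, Proposition 2.3].

**Lemma 2.** *Let $\Delta$ be a finite rational polyhedral complex whose recession cones form a unimodular cone complex. Some dilate of $\Delta$ has a projective unimodular subdivision with the same recession cones.*

*Proof.* Resolve the cone over $\Delta$ by stellar subdivisions that leave its unimodular cones intact. Each cone is then the direct sum of a recession cone and the cone over a bounded rational simplex. Triangulate the complex of bounded simplices by the theorem above, and add back the recession cones. ∎

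Such a subdivision of $B$ defines a projective toroidal modification of a base change of $\mathcal X$, with the same generic fiber [KKMS, Chapter IV]. Its open strata are products of old open strata with tori, so it is again a linear model. The varieties $V_x$ are unchanged.

**Proposition 3.** *If $X$ has a smooth tropicalization, then the toric boundary is the horizontal divisor of a linear model of $X$.*

*Proof.* A Bergman fan carries only constant balanced weights. By (S1), each nonempty initial degeneration of $U$ is therefore irreducible and generically reduced. Its underlying variety is linear by [KP, Proposition 4.2], so it is reduced by Hironaka's lemma [EGA, 5.12.8]. Thus $U$ is schön.

Apply Lemma 2 to the complex in (S2), and take the closure of $U$ in the associated toric scheme. This closure is proper and has smooth multiplication map; see [HK, §3], [LQ] and [KS, §2]. It is therefore a semistable model of $X$. Its open strata are quotients of initial degenerations by tori, so they are linear. ∎

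For the converse we prepare a given linear model in two steps. The function
$$\theta(x)=-\sum_{\emptyset\ne J\subset I}\min\big(1,\min_{w\in J}x_w\big)$$
is bounded, and convex on each face. The recession cones of the domains of linearity of any such function are faces of the original ones, so Lemma 2 applies. On each domain of linearity of $\theta$, the functions $\min(1,x_w)$ are totally ordered. After subdividing, the old supports of the points of a new face therefore form a chain. Moreover, $x_w\ge1$ on each new face that is unbounded in direction $w$. It follows that the new faces are determined by their vertices. Call this model $\mathcal X_0$.

Next choose a projective model $\mathcal X'$ of $X$ dominating $\mathcal X_0$. Its homogeneous coordinates $y_i$ extend to sections of a line bundle $\mathcal L_0$ on $\mathcal X_0$. For $x$ in the skeleton of $\mathcal X_0$, let $\psi(x)$ be the least order of the $y_i$ at the monomial valuation $x$. This function is concave and piecewise linear on each face. It is bounded because the $y_i$ have no common zero on $X$. Subdivide along the domains of linearity of $\theta-\psi$, with $\theta$ now formed on $\mathcal X_0$, and apply Lemma 2.

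From now on, $\mathcal X$ is the resulting model, and $\operatorname{val}(\pi)=1$ for the new uniformizer. We identify a face with its set of vertices. An element $f\in\mathbb Z^I$ stands both for the divisor $\sum f(w)D_w$ and for the function $\sum f(w)x_w$. Line bundles are written additively. All of them lie in the group generated by the $D_w$ and the pullbacks from $\mathcal X_0$. We write $\mathcal K$ for the pullback of $\omega_{\mathcal X_0/R}(H)$. Finally, $\operatorname{St}(\sigma)$ is the union of the faces that share a vertical vertex with $\sigma$.

**Lemma 4.** *Each face $\sigma$ has a chart: an embedding of $\operatorname{St}(\sigma)$ in the Bergman fan $F$ of a linear variety, mapping each face affinely into a coarse cone, with the following properties.*

1. *For vertical $v\in\sigma$, the chart identifies $F_v$, with its lattice, with the star of $F$ at $v$.*
2. *The bundle $\mathcal O(f)$ is trivial on $D_v$ for all vertical $v\in\sigma$ if and only if $f$ is integral affine on $\operatorname{St}(\sigma)$.*
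3. *Each line bundle is isomorphic on all these $D_v$ to $\mathcal O(\varphi)$ for one function $\varphi$, its support function. For $\mathcal K$ we may take $\varphi=\kappa$.*

*Proof.* The supports in $\mathcal X_0$ of the vertical vertices of $\sigma$ form a chain. Let $v_0$ be a vertex with the smallest support, and let $S$ be a vertical component of $\mathcal X_0$ in that support. Then $\operatorname{St}(\sigma)$ lies in the star of $S$, which Lemma 1 embeds in the Bergman fan $F$ of $S^\circ$. For vertical $v\in\sigma$, the component $D_v$ maps to $S$, and $D_v^\circ=V_v=\operatorname{in}_vS^\circ$. This proves part 1. Part 3 follows by pullback from $S$, using $\operatorname{Pic}(S^\circ)=0$ and (L2).

The divisors of units on $D_v^\circ$ are the integral linear functions on $F_v$. Hence $\mathcal O(f)$ is trivial on $D_v$ exactly when $f$ is integral affine near $v$. Suppose this holds for all vertical $v\in\sigma$, and subtract an affine function so that $f=0$ near $v_0$. A vertex $v$ and the midpoint of $[v_0,v]$ lie in the relative interior of the same face of $\mathcal X_0$, so $F$ has the same star at both points. Since $f$ vanishes near the midpoint, it vanishes near $v$. This proves part 2. ∎

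For a coarse cone $C$ of a chart, choose a lattice point $u$ in the relative interior of the face dual to $C$ of some dilate $eP$. Then $\kappa_C=e\kappa+\langle u,\cdot\rangle$ is a support function for $e\mathcal K$. It is nonnegative, and it vanishes exactly on $C$.

A *monomial of class $\mathcal M$* is a function $f\in\mathbb Z_{\ge0}^I$ whose zero set is contained in a face, such that $\mathcal M\cong\mathcal O(f)$ on $D_v$ for each vertical $v$ with $f(v)=0$. Sums of monomials are monomials, and their classes add.

A monomial defines a section $m_f$ of $\mathcal M$ on $\mathcal X_k$. On each vertical $D_v$ with $f(v)=0$, take a section with divisor $f$. Scale these to agree on the stratum common to all these components. They then agree on the pairwise intersections, which are connected, and they extend by zero to the other components.

**Lemma 5.** *There is a line bundle $\mathcal L$ such that every face $\sigma$ is the zero set of a monomial $p_\sigma$ of class $\mathcal L+b_\sigma\mathcal K$, for some integer $b_\sigma$.*

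*Proof.* Let $C$ be a coarse cone in the chart of $\sigma$. Let $\tau$ be a face through a vertical vertex of $\sigma$ that has codimension one in $C$ and is not in the boundary of $C$. By (L1), the direction of $C$ transverse to $\tau$ gives an action of $\mathbb G_m$ on $D_\tau^\circ$. The closure $\Gamma$ of a general orbit meets exactly two boundary divisors of $D_\tau$, transversally. They correspond to the two faces of $C$ adjacent to $\tau$. Hence a line bundle has positive degree on $\Gamma$ exactly when its support function on $C$ is strictly convex across $\tau$.

The sections $y_i$ generate $\mathcal L_1=\mathcal L_0-\psi$ at the generic point of each stratum, because $\psi$ is affine on each face. So $\mathcal L_1\cdot\Gamma\ge0$. If equality holds, the $y_i$ are proportional on $\Gamma$. Then $\Gamma$ maps to a point of $\mathcal X'$, and hence of $\mathcal X_0$. Let $\Theta$ be a boundary divisor that is relatively ample over $\mathcal X_0$. For large $e$, the bundle $\mathcal L=e\mathcal L_1+\Theta$ is positive on all these curves $\Gamma$.

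Now take $C$ to be the smallest coarse cone containing $\sigma$. At each vertical $v\in\sigma$, the support function $\varphi$ of $\mathcal L$ is strictly convex on the fan subdividing the tangent cone of $C$. Choose a rational affine function $\ell$ such that $\varphi+\ell$ is zero on $\sigma$ and positive at the other vertices of the faces in $C$ containing $\sigma$. By strict convexity at each $v$, it is positive at all vertices of $C\cap\operatorname{St}(\sigma)$ outside $\sigma$. Replace $\mathcal L$ by a multiple to make all these $\ell$ integral. For large $b$, define $p_\sigma=\varphi+\ell+b\kappa_C$ on $\operatorname{St}(\sigma)$, and $p_\sigma=1$ at the remaining vertices. ∎

## 3. Transversal Polynomials

Our sections will be sums of monomials whose coefficients have very small valuations. To describe them we magnify the skeleton near its vertices. Let $\widehat B$ be the set of $x\in[0,\infty]^I$ whose support is a face and which have $x_v=\infty$ for some vertical $v$. This space is compact, and each $f\in\mathbb Z_{\ge0}^I$ defines a continuous function $\widehat B\to[0,\infty]$. We put
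$$\widehat B_\sigma=\{x\in\widehat B: x_w=\infty\text{ for all }w\in\sigma\}.$$
In particular, $\widehat B_v$ is a compactification of $F_v$.

A *polynomial of class $\mathcal M$* is a finite list of *terms* $(f,h)$, where $f$ is a monomial of class $\mathcal M$ and $h\in\mathbb Q$ is its *height*. It comes with a closed *domain* in $\widehat B$, on which $\min(f(x)+h)$ must be finite. The domain is all of $\widehat B$ unless we say otherwise. The terms attaining the minimum are *active* at $x$. In a *polynomial modulo $\mathcal K$*, the classes of the terms may differ by multiples of $\mathcal K$.

Consider a finite family of polynomials and a point $x$. For each member whose domain contains $x$, with active monomials $f_0,\dots,f_e$, form $f_1-f_0,\dots,f_e-f_0$. Taken together, these are the *differences* at $x$. We say that $r$ linear functions are *surjective* on a lattice if they map it onto $\mathbb Z^r$.

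A face $\tau$ is *rigid* if $D_\tau^\circ$ has no torus factor. Equivalently, for a vertical $v\in\tau$, it is full-dimensional in a coarse cone of $F_v$. A family is *transversal on $\tau$* if, at each $x$ with support in $\tau$, the differences are surjective on $\mathbb Z^\tau$. It is *transversal* if this holds for every rigid face. Three observations will be used repeatedly.

**(T1)** If $x_v=\infty$ with $v$ vertical, the differences at $x$ vanish at $v$ and are linear on the coarse cones of $F_v$. This holds also modulo $\mathcal K$. The condition on a rigid $\tau$ thus depends only on the coarse cone that $\tau$ spans, and it passes from a coarse cone to any larger one. It suffices to check it on the smallest coarse cone $C_v(x)$ containing the support of $x$.

**(T2)** If $x_\nu\to x$ and the heights converge, then a term active at every $x_\nu$ is active at $x$. By compactness, transversality on $\tau$ survives small changes of the heights.

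**(T3)** For generic heights, the differences at a point with support in $\tau$ are linearly independent on $\tau$. Indeed, evaluating a relation at that point gives a linear equation for the heights.

A *copy* of a polynomial is obtained by a small generic change of its heights. The *product* of two polynomials has the terms $(f+f',h+h')$, and its domain is the intersection of their domains.

**Lemma 6.** *A transversal family remains transversal if we add finitely many copies of a member, or a copy of the product of two members.*

*Proof.* By (T2), the active terms at any point come from terms of the original family that are all active at one point with support in the same rigid face. The differences at the latter point are a basis of a saturated lattice. By (T3), the differences of the enlarged family are independent, so we need only show that their span is saturated.

For copies of one member, they are roots $e_i-e_j$ of a root system of type $A$, which is totally unimodular. For a product, we may assume by the first case that the factors are distinct members. Divide out the differences of the old members. The active terms of the product become affinely independent vertices of a product of two unimodular simplices. These span a unimodular simplex, by total unimodularity of bipartite incidence matrices. ∎

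The first half of our construction takes place modulo $\mathcal K$. The advantage is that we may add a large multiple of $\kappa_C$ to a monomial, which confines its influence to the coarse cone $C$.

**Proposition 7.** *For some $c>0$ there is a transversal polynomial of class $c\mathcal L$ modulo $\mathcal K$.*

*Proof.* Start with the terms $(p_\sigma,0)$ of Lemma 5. Suppose that $G=\{(f_i,h_i)\}$ has class $c\mathcal L$ modulo $\mathcal K$ and is transversal on the rigid faces of dimension less than $r$. By (T2) we may take its heights generic. We construct $G'$ transversal on the rigid faces of dimension at most $r$.

*The triangulation.* Say that $(\beta,\tau)$ *occurs* if $\tau$ is rigid of dimension at most $r$, and $\beta$ is a nonempty set of terms simultaneously active at a point with support in $\tau$. Put $f_\lambda=\sum\lambda_if_i$ and
$$\Lambda(\beta,\tau)=\Big\{\lambda\in\mathbb R^\beta:\ \sum\lambda_i\in\mathbb Z,\ \ f_\lambda(w)\in\mathbb Z\text{ for all }w\in\tau\Big\}.$$
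By (T3), this is a lattice containing $\mathbb Z^\beta$. Equality holds exactly when the differences from $\beta$ are surjective on $\mathbb Z^\tau$.

For each distinct pair $(\beta,\Lambda)$ so obtained, take the standard simplex in $\mathbb R^\beta$ with integral structure $\Lambda$. Glue these along their faces $(\beta',\Lambda\cap\mathbb R^{\beta'})$. Call a simplex *good* if $\Lambda=\mathbb Z^\beta$ and *bad* otherwise. Faces of good simplices are good. On each simplex define
$$\vartheta_0(\lambda)=-\sum_{\beta'\text{ a bad face}}\ \min_{i\in\beta'}\lambda_i .$$
This function is continuous on the complex and convex on each simplex. It is zero on good simplices and negative in the relative interior of bad ones.

Apply the Knudsen–Mumford–Waterman theorem to its domains of linearity. We obtain $d>0$ and a unimodular triangulation of the dilated simplices $\sum\lambda_i=d$, induced by an arbitrarily small perturbation $\vartheta$ of $\vartheta_0$. Choose the perturbation so that, whenever $\lambda\in\mathbb Z^\beta$ is interior to both a good and a bad simplex on the same set $\beta$, the value $\vartheta(\lambda)$ is smaller on the bad one.

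*The new terms.* Let $\lambda$ be a vertex of the triangulation, interior to $(\beta,\Lambda)$. All terms attached to $\lambda$ get height $\sum\lambda_ih_i+\eta\vartheta(\lambda)$, with $\eta>0$ small. If the simplex is good, we use the monomial $f_\lambda$.

If it is bad, we use one monomial $f_{\lambda,\rho}$ for each occurring $(\beta,\rho)$ with $\Lambda(\beta,\rho)=\Lambda$. Let $\sigma$ be the common zero set of the $f_i$ for $i\in\beta$. It shares a vertical vertex with $\rho$. In the chart of $\sigma$, let $C$ be the coarse cone in which $\rho$ is full-dimensional, and let $\varphi$ be the support function of $\mathcal L$. By Lemma 4, each $f_i-c\varphi$ is affine on $C\cap\operatorname{St}(\sigma)$. So is $f_\lambda-dc\varphi$, and it is integral on the unimodular face $\rho$. It is therefore the restriction of an integral affine function $\ell$ on $N_{\mathbb R}$. On $\operatorname{St}(\sigma)$ put
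$$f_{\lambda,\rho}=dc\varphi+\ell+b\kappa_C,\qquad b\gg0,$$
and at the other vertices take any integers exceeding $f_\lambda$. Then $f_{\lambda,\rho}\ge f_\lambda$, with equality exactly at the vertices of $C\cap\operatorname{St}(\sigma)$. By Lemma 4, this is a monomial of class $dc\mathcal L$ modulo $\mathcal K$.

Finally, add $(df_i,dh_i)$ for each term $i$ that belongs to no occurring pair. This defines $G'$. Its minimum is finite everywhere, since every $df_i$ appears.

*Transversality.* Fix a rigid face $\tau$ of dimension at most $r$. Let $\eta_\nu\to0$, and let $x_\nu\to x$ be points with support in $\tau$ at which the same terms of $G'$ are active. Let $\beta_0$ be the active set of $G$ at $x$. Every monomial attached to $\lambda$ is at least $f_\lambda$. By (T2), an active term therefore comes from a vertex $\lambda$ with support $\beta\subset\beta_0$, and its monomial has the value $f_\lambda(x)$ at $x$.

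Suppose this monomial is $f_{\lambda,\rho}$, with coarse cone $C$. Then the support of $x$ lies in $C$. As the simplex is bad, the induction hypothesis and (T1) show that $\dim C=r$ and that this support lies in no proper face of $C$. Hence $\tau$ is also full-dimensional in $C$. It follows that $f_{\lambda,\rho}=f_\lambda$ on $\tau$, and that $\Lambda(\beta,\rho)=\Lambda(\beta,\tau)$.

Suppose instead that the term comes from a good simplex on $\beta$, while $\Lambda(\beta,\tau)\ne\mathbb Z^\beta$. By the choice of $\vartheta$, its value at $x_\nu$ exceeds a convex combination of the values of terms from $(\beta,\Lambda(\beta,\tau))$. So it is not active.

Thus the active terms correspond to the vertices of the triangulated simplex $(\beta_0,\Lambda(\beta_0,\tau))$ that minimize the convex function
$$\lambda\longmapsto\sum\lambda_i\big(f_i(x_\nu)+h_i\big)+\eta_\nu\vartheta(\lambda).$$
These vertices span a unimodular simplex. The map $\lambda\mapsto f_\lambda|_\tau$ identifies the part of $\Lambda(\beta_0,\tau)$ where $\sum\lambda_i=0$ with a saturated sublattice of $\mathbb Z^\tau$.

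By compactness, $G'$ is transversal on $\tau$ for small $\eta$, except that one vertex may be represented by several terms that agree on $\tau$. A small generic change of heights removes these repetitions, by (T2) and (T3). Induction up to $r=n$ finishes the proof. ∎

To obtain a polynomial of a single class, we must supply each term with its missing multiple of $\mathcal K$. In a chart, that multiple corresponds to a dilate of $P$, which is a lattice generalized permutohedron.

Recall that the normal fan of such a polytope is refined by the braid fan, whose rays are spanned by the $0/1$-vectors $e_J$. Its slices by integral coordinate hyperplanes are again lattice generalized permutohedra. Its lattice points satisfy the exchange axiom [Mur]: if $u'_a>u_a$, then $u'-e_a+e_b$ lies in the polytope for some $b\ne a$.

Call a rational polyhedron in $N_{\mathbb R}$ *admissible* if its recession cone is a union of braid cones. Its *lattice* consists of the vectors of $N$ parallel to it. For the single polyhedron $N_{\mathbb R}$, the next lemma is the theorem of Backman and Liu [BL], who also argue by slicing.

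**Lemma 8.** *Let $P$ be a lattice generalized permutohedron, and let $\mathcal D$ be a finite set of admissible polyhedra. There are rational heights $h_u$ on the lattice points of $P$ with the following property. For each $D\in\mathcal D$ and $\xi\in D$, the differences of the points $u$ minimizing $\langle u,\xi\rangle+h_u$ are surjective on the lattice of $D$.*

*Proof.* First note that the lemma can be applied to several polytopes in succession. The part of $D$ where given points of the earlier polytopes are active is admissible. We apply the lemma for the next polytope to all these parts. The earlier differences vanish on their lattices, so all the differences are jointly surjective on the lattice of $D$.

We use induction on $\dim P$, the case of a point being trivial. Slice $P$ at consecutive integer values of a nonconstant coordinate $u_a$, obtaining $P_0,P_1,\dots,P_e$. By induction and the first paragraph, choose heights on the slices with jointly surjective differences. Then add $tj^2$ to the heights on $P_j$, with $t$ large.

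The number $\min_{P_j}\langle\cdot,\xi\rangle$ is convex in $j$, and the original heights are bounded. So for large $t$, uniformly in $\xi$, at most two slices contain active points, and they are consecutive. If only one does, we are done.

Otherwise let $u\in P_j$ and $u'\in P_{j+1}$ be active at $\xi\in D$. Then
$$\langle u-u',\xi\rangle=t(2j+1)+O(1).$$
Let $D'$ be the part of $D$ where all points active at $\xi$ remain active within their own slices. There are finitely many such polyhedra, independent of $t$, and they are admissible. For large $t$, some $e_J$ in the recession cone of $D'$ must therefore satisfy $\langle u-u',e_J\rangle>0$.

Since $e_J$ is a recession direction, $u$ minimizes $e_J$ on $P_j$. The exchange axiom gives a point $u'-e_a+e_b\in P_j$, so $\langle u,e_J\rangle\le\langle u',e_J\rangle+1$. Hence $u-u'$ takes the value $1$ on $e_J$, while the differences within the two slices vanish there. This proves surjectivity. ∎

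The two halves combine to give the main result of this section.

**Theorem 9.** *There are an ample line bundle $\mathcal A$ on $\mathcal X$ and a transversal polynomial $A$ of class $\mathcal A$. Moreover, each face is the zero set of a monomial of class $\mathcal A$.*

*Proof.* Let $G=\{(f_i,h_i)\}$ be as in Proposition 7, and discard the terms with no vertical zero. Put $\mathcal A=c\mathcal L+a\mathcal K$ with $a$ large. Then $f_i$ has class $\mathcal A-a_i\mathcal K$ with $a_i\ge0$.

In the chart of a face $\sigma$, some vertex $u$ of $P$ makes $\kappa+\langle u,\cdot\rangle$ vanish on $\sigma$. Adding a multiple of this function to $cp_\sigma$ gives a monomial of class $\mathcal A$ with zero set $\sigma$. Its section has no zero on $D_\sigma^\circ$ and vanishes on the boundary of $D_\sigma$. As the open strata are affine, these sections define a finite morphism from $\mathcal X_k$ to a projective space. So $\mathcal A$ is ample on $\mathcal X_k$, and hence on $\mathcal X$.

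Let $\sigma_i$ be the zero set of $f_i$, and let $P_i$ be the polytope of its chart. For each lattice point $u$ of $a_iP_i$, put $g_{i,u}=a_i\kappa+\langle u,\cdot\rangle$ on $\operatorname{St}(\sigma_i)$, and extend by zero. These functions are nonnegative and linear on coarse cones. On any given coarse cone, one of them vanishes identically. Each $f_i+g_{i,u}$ is a monomial of class $\mathcal A$.

We claim that heights $h_{i,u}$ can be chosen so that, for each vertical $v$, the lists $Q_i=\{(g_{i,u},h_{i,u})\}$ with $v\in\sigma_i$ jointly satisfy the transversality condition on $\widehat B_v$. It suffices to treat points of $F_v$, since any further infinite coordinates can be replaced by large finite ones.

Choose the $Q_i$ in turn. The earlier ones cut the coarse cones of $F_v$ into polyhedra $D$ whose recession cones are coarse cones of $F_v$. Such a $D$ is the sum of a polytope $D_0$ and the tangent cone at $v$ of a coarse cone $C$ in the chart of $\sigma_i$. The polyhedron $D_0+C$ is admissible and has the same lattice as $D$. For $\xi\in D$ and large $t$, it contains $\xi+tv$. The terms of $Q_i$ active there are those active at $\xi\in\widehat B_v$. Applying Lemma 8 to $a_iP_i$ and all these polyhedra, for all vertical $v\in\sigma_i$, proves the claim.

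For small $\delta>0$, let
$$A=\{(f_i+g_{i,u},\ h_i+\delta h_{i,u})\}.$$
Fix a rigid face $\tau$ and a vertical $v\in\tau$. Let $\delta_\nu\to0$, and let $x_\nu\to x$ be points of $\widehat B_v$ with support in $\tau$ and the same active terms. If $(i,u)$ is active, then $i$ is active for $G$ at $x$, and $u$ is active for $Q_i$ at $x_\nu/\delta_\nu$. In particular $g_{i,u}(x)=0$, so $g_{i,u}$ vanishes on $C_v(x)$.

The differences between terms with equal $i$ are jointly surjective on $\mathbb Z^\tau$, by the claim, and they vanish on the lattice of $C_v(x)$. On that sublattice, the differences between distinct $i$ agree with those of $G$, which are surjective. So all the differences together are surjective. By compactness, $A$ is transversal for small $\delta$. ∎

## 4. The Smooth Embedding

The dilations in Proposition 7 leave us no control over which slopes occur in $A$. To embed $X$ we need all slopes. We recover them by repeatedly smoothing the union of a transversal divisor and a reduced boundary divisor.

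Let $G$ and $G'$ be polynomials, and let $q\in\{0,1\}^I$. Assume that $q+f$ is a monomial of the class of $G'$ for each monomial $f$ of $G$. We write $qG\oplus_tG'$ for the list consisting of the terms $(q+f,h)$ from $G$ and the terms $(f',h'+t)$ from $G'$.

**Lemma 10.** *Let $G$ and $G'$ be distinct members of a transversal family. Let $W\subset\widehat B$ be closed, with $W\cap\{q<\infty\}$ in the domain of $G$ and $W\cap\{q=\infty\}$ in the domain of $G'$. For large $t$, replacing $G$ and $G'$ by $qG\oplus_tG'$, with domain $W$, gives a transversal family.*

*Proof.* Let $t_\nu\to\infty$, and let $x_\nu\to x$ be points of $W$ with support in a rigid face $\tau$ and the same active terms. If a term from $G$ is active, then $q(x_\nu)<\infty$. So $x$ is in the domain of $G$, and the term is active for $G$ at $x$. If a term from $G'$ is active, then $q(x)=\infty$, since otherwise the minimum would stay bounded. So $x$ is in the domain of $G'$, and the term is active for $G'$ at $x$.

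Thus the differences within $G$, within $G'$, and within the other members are jointly surjective. If only one kind of term is active, we are done. Otherwise there is one more difference, $q+f-f'$. Choose $w\in\tau$ with $q(w)=1$ and $x_w=\infty$. All monomials of the original family that are active at $x$ vanish at $w$. So the extra difference has value $1$ at $w$, and all the others have value $0$. ∎

By Lemma 6, we can apply this to copies and keep the originals. Products and powers below are likewise the copies provided by Lemma 6.

**Proposition 11.** *Fix a finite set of line bundles $\mathcal N$. For all large $m$ there is a transversal family of polynomials $G_{\mathcal N}$ of classes $\mathcal N+m\mathcal A$.*

*Proof.* Enlarge the set to contain every $D_w$. Consider a set of faces that is closed under passing to larger faces, and let $W$ be the union of the corresponding $\widehat B_\rho$. We show by induction that there is a transversal family consisting of $A$ and of polynomials $G_{\mathcal N}$ with domain $W$, of class $\mathcal N$ plus a positive multiple of $\mathcal A$. For empty $W$, take empty lists.

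Let $\sigma$ be maximal among the faces not yet included. For $w\notin\sigma$, the part of $\widehat B_\sigma$ where $x_w=\infty$ lies in $W$. Let $\mathbf 1_w$ be the indicator function of $w$, and let $G_{D_w}$ have class $D_w+m_w\mathcal A$. Lemma 10 lets us add the polynomials
$$G'_w=\mathbf 1_wA^{m_w}\oplus_tG_{D_w},$$
one after another, with domain $\widehat B_\sigma$.

Now fix $\mathcal N$. Normalize its support function to vanish on $\sigma$, and add a large multiple of the monomial for $\sigma$ in Theorem 9. This gives a monomial $p$ with zero set $\sigma$, of class $\mathcal N$ plus a multiple of $\mathcal A$. Let $q_\sigma$ be $0$ on $\sigma$ and $1$ elsewhere. Then
$$q_\sigma=p-\sum_{w\notin\sigma}(p(w)-1)\mathbf 1_w .$$
Form the product $G=A\prod_{w\notin\sigma}(G'_w)^{p(w)-1}$, with domain $\widehat B_\sigma$. For each of its monomials $f$, the monomial $q_\sigma+f$ has class $\mathcal N$ plus a multiple of $\mathcal A$. Multiply $G$ or $G_{\mathcal N}$ by a power of $A$ so that the classes agree.

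The function $q_\sigma$ is infinite on $W$, and the part of $\widehat B_\sigma$ where it is infinite lies in $W$. So Lemma 10 applies to $q_\sigma G\oplus_tG_{\mathcal N}$, with domain $W\cup\widehat B_\sigma$. Doing this for each $\mathcal N$ completes the induction. Finally, multiply by powers of $A$ to reach a common $m$. ∎

We can now prove the main theorem. Its third condition expresses the criterion in terms of log minimal models.

**Theorem 12.** *Let $X$ be a smooth, projective, geometrically connected variety over $K$. The following are equivalent, each after a finite extension of $K$.*

1. *$X$ has a smooth tropicalization.*
2. *$X$ has a linear model.*
3. *$X$ has a semistable model $(\mathcal X,H)$ such that $\omega_{\mathcal X/R}(H)$ is nef on $\mathcal X_k$ and the open stratum of each component of $\mathcal X_k$ is linear.*

*Given a linear model $(\mathcal X,H)$, the smooth tropicalization can be chosen so that $Y$ is projective, $U\subset X\setminus H$, and the skeleton embeds in $\operatorname{Trop}(U)$. If $H$ is empty, $Y$ can be taken to be a projective space.*

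*Proof.* Lemma 1 shows that conditions 2 and 3 are equivalent, and Proposition 3 shows that 1 implies 2. Assume 2, and prepare the model as in Section 2.

*Step 1: the polynomials.* For each maximal face $\sigma$, let $\ell$ run over a basis of the integral linear functions on its chart, extended by zero outside $\operatorname{St}(\sigma)$. Apply Proposition 11 to the following bundles $\mathcal N$: the trivial bundle $0$, the horizontal $D_w$, and all $\ell-q_\sigma$. Take $m$ so large that each $\mathcal N+m\mathcal A$ is very ample and has vanishing $H^1$ on $\mathcal X$.

An *$\eta$-spread* of a polynomial $G$ consists of one copy $G^{(i)}$ for each term $i$. We lower the $i$th height by $\eta$, and then change all heights generically by at most $\eta/10$. It has the following property:
$$\text{a term }i\text{ within }\eta/2\text{ of being active for }G\text{ is the only active term of }G^{(i)}.\tag{2}$$
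For small $\eta$, add an $\eta$-spread of each $G_{\mathcal N}$ to the family. Next use Lemma 10 to add
$$G_{\sigma,\ell}=q_\sigma G_{\ell-q_\sigma}\oplus_tG_0,$$
formed from copies whose heights are within $\eta/10$ of the originals. This has class $m\mathcal A$ by Lemma 4. Take $t$ so large that no term from $G_0$ is within $\eta$ of being active at a point with support in $\sigma$. Then add an $\eta'$-spread of each $G_{\sigma,\ell}$, with $\eta'\le\eta/10$ small.

Keep only the spreads, together with many further copies of $G_0$ and of the $G_{D_w}$ with $w$ horizontal. Call this transversal family $\{E_j\}$.

*Step 2: the embedding.* For each term $(f,h)$ of $E_j$, lift $m_f$ to a section $\widetilde m_f$ on $\mathcal X$. For small rational $\varepsilon>0$, put
$$s_j=\sum_{(f,h)\in E_j}\pi^{\varepsilon h}\,\widetilde m_f .$$
The lifts can be changed by multiples of $\pi$. We may thus arrange that the sections coming from $G_0$, and those coming from each $G_{D_w}$, span their complete linear systems on $X$. They embed $X$ in a product of projective spaces.

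Vertical divisors are trivial on $X$. So the remaining $s_j$, and the horizontal $z_w$, are sections of line bundles pulled back from this product. They lift the embedding to the total space $Y$ of a sum of line bundles, a smooth quasi-projective toric variety. Its characters are the Laurent monomials of multidegree zero in the $s_j$ and the horizontal $z_w$. If $H$ is empty, all $s_j$ are sections of one bundle on $X$, and we take $Y$ to be the projective space with these coordinates instead.

*Step 3: the reductions.* Fix a rational point $x\in B$ and a vertical $v$ with $x_v\ge1/(n+1)$. Define $\hat x\in\widehat B_v$ by $\hat x_w=x_w/\varepsilon$ for $w\ne v$. Let $\mu_j(x)$ be the minimum of $f(x)+\varepsilon h$ over the terms of $E_j$. Each $E_j$ has a monomial vanishing at $x$, so $\mu_j(x)=O(\varepsilon)$ uniformly in $x$. For small $\varepsilon$, the minimum is therefore attained exactly by the terms active at $\hat x$.

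Near the stratum of $x$, and modulo $z_v$, the section $\widetilde m_f$ is a unit times $\prod z_w^{f(w)}$. On $\operatorname{ret}^{-1}(x)$, multiples of $z_v$ have valuation at least $1/(n+1)$ and are negligible. Hence $\pi^{-\mu_j(x)}s_j$ reduces on $V_x$ to a sum of units, one for each active term. The ratios of these units are, up to constants, the characters given by the differences at $\hat x$.

By (L1), $V_x$ is the product of a linear variety $V'$ and the torus of $C_v(\hat x)$. By transversality, the ratios restrict to part of a basis of the characters of that torus. After a change of torus coordinates over $V'$, the reductions take the form
$$(\text{unit})\cdot(1+t_{j,1}+\dots+t_{j,e_j}),\tag{3}$$
where all the $t_{j,i}$ are distinct coordinates.

For $y\in U(\overline K)$ over $x$, put $r_j=\operatorname{val}s_j(y)-\mu_j(x)\ge0$. We have $r_j=0$ if $e_j=0$. The points with given $(x,r)$ form an affinoid, obtained by adjoining the elements $(\pi^{-\mu_j(x)-r_j}s_j)^{\pm1}$. The divisors (3) are smooth and cross normally. So this affinoid has a smooth formal model, whose special fiber $V_{x,r}$ is the product of $V'$, a torus, and the following factors:

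- the complement of $\{1+\sum_it_{j,i}=0\}$ in $\mathbb G_m^{e_j}$, for each $j$ with $r_j=0$;
- the product of that hypersurface with $\mathbb G_m$, for each $j$ with $r_j>0$.

Thus $V_{x,r}$ is linear. Its units are generated by those of $V_x$ and the rescaled $s_j$.

*Step 4: the characters.* Let $\sigma$ be a maximal face containing $x$, and let $\ell$ be one of its basis functions. Among the sections $s^{(i)}$ from the spread of $G_{\sigma,\ell}$, choose one of least valuation at $y$.

Let $\mu$ be the minimum of $G_{\sigma,\ell}$ at $\hat x$. By (2), applied to an active term, the least valuation is at most $\varepsilon(\mu-0.9\eta')$. Every term of $s^{(i)}$ other than the $i$th has valuation at least $\varepsilon(\mu-0.1\eta')$. So the $i$th term is the only active term of its copy, and it is within $\eta'/5$ of being active for $G_{\sigma,\ell}$.

Its monomial is therefore of the form $q_\sigma+f$, where $f$ is within $\eta/2$ of being active for $G_{\ell-q_\sigma}$. By (2), the corresponding section $s'$ from the spread of $G_{\ell-q_\sigma}$ has $f$ as its only active monomial. Consider the character
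$$\chi_\ell=\frac{s^{(i)}}{s'}\prod_wz_w^{\,\ell(w)-q_\sigma(w)} .$$
Its valuation at $y$ is $\ell(x)$ plus a constant depending only on the chosen terms. Its rescaled reduction is, up to a scalar, the character $\ell$ on $V_x$. Thus the characters of $Y$ generate the units of $V_x$.

By (2), each of $G_0$ and the $G_{D_w}$ supplies a section with a single active term at $\hat x$. Multiplying any $s_j$ by suitable powers of these sections gives a character. Hence the characters of $Y$ generate all units of $V_{x,r}$. This also shows that $x$ and $\operatorname{trop}(y)$ together determine $r$.

We claim that $\operatorname{trop}(y)$ determines $x$. Suppose $y'$ lies over $x'$ and has the same tropicalization. Ratios within a spread are characters, so the same $s^{(i)}$ has least valuation at $y'$. By the estimates above, $q_\sigma+f$ is the only active monomial of its copy at $\hat x'$, and $f$ is the only active monomial for $s'$. In particular $q_\sigma(\hat x')<\infty$, so $x'\in\operatorname{St}(\sigma)$. Evaluating $\chi_\ell$ gives $\ell(x')=\ell(x)$. This holds for every basis function $\ell$, and the chart is injective, so $x'=x$.

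*Step 5: smoothness.* The valuations $\operatorname{val}s_j=\mu_j(x)+r_j$ and $\operatorname{val}z_w=x_w$ determine $\operatorname{trop}(y)$. By Step 4, the fiber of $\operatorname{trop}$ over a rational point $\xi\in\operatorname{Trop}(U)$ is therefore a single one of our affinoids. The rescaled characters map its formal model to the formal torus. This map is a closed immersion on the special fiber, since the characters generate the units of the linear variety $V_{x,r}$. So it is a closed immersion, and
$$\operatorname{in}_\xi U=V_{x,r},$$
embedded linearly in a translate of a subtorus. The star of $\operatorname{Trop}(U)$ at $\xi$ is the tropicalization of $\operatorname{in}_\xi U$. This proves (S1).

For (S2), subdivide the faces of $B$ into polyhedra $Q$ according to the active terms. The pairs $(x,r)$ form a complex with cells $Q\times\mathbb R_{\ge0}^J$, where $J$ indexes some of the $E_j$ that have several active terms along $Q$. This complex maps onto $\operatorname{Trop}(U)$, affinely on cells. The map is injective on rational points, and hence injective.

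Each $E_j$ has a monomial vanishing on any given face. So the recession cone of $Q$ is spanned by those horizontal coordinate directions of its face on which all active monomials vanish. Along such a direction only $\operatorname{val}z_w$ changes. The recession cone of each image cell is thus spanned by at most $n$ coordinate rays of $\Sigma$. Each projective factor has more than $n$ coordinates, so this cone belongs to $\Sigma$, proving (S2).

The skeleton embeds as the locus $r=0$. Finally, $Y$ may be replaced by a smooth projective toric completion. ∎

For $n=1$, a linear model exists exactly when $X$ has a semistable reduction with rational components, since one can add marked points. This recovers Jell's characterization over discretely valued fields. In higher dimension the theorem applies to the two classical kinds of uniformized varieties.

**Corollary 13.** *The following varieties have smooth tropicalizations in projective space.*

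1. *The quotient of Drinfeld's $n$-dimensional symmetric space over a nonarchimedean local field $L$ by a torsion-free cocompact lattice in $\mathrm{PGL}_{n+1}(L)$, for every $n$.*
2. *Every totally degenerate abelian variety.*

*Proof.* In the first case, take $K$ to be the completed maximal unramified extension of $L$. By Mustafin [Mus] and Kurihara [Kur], the quotient is projective and has a model with reduced normal crossing special fiber. Its dual complex is the quotient of the Bruhat–Tits building. The lattice acts freely on the building, so the open strata are those of the formal model of the symmetric space. They are products of complements of all $\mathbb F_q$-rational hyperplanes in projective spaces, where $\mathbb F_q$ is the residue field of $L$; see [I]. Components may cross themselves, but barycentric subdivision followed by Lemma 2 gives a linear model with $H$ empty.

In the second case, Mumford's construction gives a projective toroidal model whose open strata are tori [Kü]. Subdivide it in the same way. ∎

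The first class includes Mumford's fake projective plane and the unitary Shimura varieties that are uniformized by Drinfeld's space. Our construction also gives a Bertini theorem.

**Corollary 14.** *If $X$ has a linear model, there is a chain $X=X_n\supset X_{n-1}\supset\dots\supset X_1$ of smooth very ample divisors, each of which has a smooth tropicalization. In particular, $X$ contains a complete intersection curve that is rational or a Mumford curve.*

*Proof.* Apply Proposition 3 to the embedding in Theorem 12. The divisors of the sections coming from $G_0$ are very ample, and they belong to the horizontal boundary of a linear model. Intersections of at most $n-1$ of them are smooth and connected, and their closures are linear models. Now apply Theorem 12 to these intersections. ∎

Two remarks conclude the paper. First, our proof gives no useful bound on the degree of the embedding, because it dilates repeatedly. For elliptic curves, degree three suffices [CS]. It would be interesting to know whether a multiple of the polarization depending only on $n$ suffices for the varieties in Corollary 13.

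Second, we used discreteness of the valuation to work with regular models. We have not treated varieties that cannot be defined over a discretely valued field, and we have not shown that $Y$ can be a projective space when $H$ is nonempty.
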